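\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rmk}{Remark}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Lm}{\Lambda}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dcl}{d_{\mathrm{cl}}}
\newcommand{\dsym}{d_{\mathrm{sym}}}

\title{Mutation distance in types $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maximal weakly separated collections of $k$-element subsets of $\{1,\ldots,m\}$ are clusters for the Grassmannian, and any two are joined by \emph{square moves}. For $k=2$, Sleator, Tarjan and Thurston showed that about $2m$ moves are needed in the worst case. We prove that for every $k$, the worst case lies between $(\frac23-o(1))(k^2-1)m$ and $k(k-1)m$ as $m/k\to\infty$. The lower bound holds even if \emph{arbitrary cluster mutations} are allowed. For $m=2k$ we give an upper bound which is asymptotically within a factor $1.23$ of a conjecture of Farber. For the \emph{symmetric} collections attached to the Lagrangian Grassmannian $\Lm(2n)$, we show that the diameter is asymptotically between $n^3/4$ and $n^3/3$. In both types, we find the exact distance between any two clusters obtained by Dodgson condensation.
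\end{abstract}

\maketitle

\section{Introduction}

Leclerc and Zelevinsky introduced \emph{weak separation} to describe when two quantum minors quasi-commute \cite{LZ98}. Oh, Postnikov and Speyer proved that the maximal weakly separated collections of $k$-element subsets of $[m]=\{1,\ldots,m\}$ all have the same size, and that they are connected by \emph{square moves} \cite{OPS15}. Karpman proved the analogous purity theorem for \emph{symmetric} collections, which give minimal total positivity tests for the Lagrangian Grassmannian $\Lm(2n)$ \cite{Kar19}. Each square move turns one positivity test into another by a three-term Pl\"ucker relation. We ask how many moves it takes to pass between two given tests.

There are two ways to measure this. Write $d(\C,\C')$ for the least number of square moves leading from $\C$ to $\C'$, and $\diam(k,m)$ for its maximum. By Scott's theorem \cite{Sco06}, maximal collections are also vertices of the exchange graph of a cluster algebra, and we write $\dcl(\C,\C')$ for their distance in that graph. Clearly $\dcl\le d$. The exchange graph is usually infinite, and most of its clusters contain variables which are not Pl\"ucker coordinates, so arguments with plabic graphs do not bound $\dcl$ from below.

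For $k=2$, both distances are the flip distance between triangulations of a polygon. Sleator, Tarjan and Thurston proved that $\diam(2,m)=2m-10$ for large $m$, using hyperbolic volume \cite{STT88}, and Pournin extended this to all $m>12$ \cite{Pou14}. Galashin, Postnikov and Williams raised the diameter problem for general $k$, in the setting of their \emph{higher associahedra}. They record a conjecture of Farber, which predicts the value $\frac12k(k-1)^2$ when $m=2k$ \cite[Conjecture 2.10]{GPW19}. As explained there, Balitskiy and Wellman found pairs which need at least this many square moves \cite{BW20}. Square move distances were also studied in \cite{FP16}, and Farber and Galashin computed a family of them using the octahedron recurrence \cite{FG18}.

Our main result applies to all Grassmannians. By taking complements, we may assume $k\le m/2$.

\begin{thm}\label{main}
Let $2\le k\le m/2$ and $\ell=m-k$.
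\begin{enumerate}
\item We have
\[\diam(k,m)\le 2(\ell-1)\sum_{j=2}^k\frac{(j-1)\ell}{j+\ell}.\]
Hence $\diam(k,m)<k(k-1)m$, and $\diam(k,2k)\le 2(1-\log 2)k^2(k-1)$.
\item Let $L=\bigl\lfloor\sqrt{2\lfloor m/k\rfloor-1}\bigr\rfloor$. There are maximal collections with
\[\dcl(\C,\C')=d(\C,\C')=\tfrac13(k^3-k)(L-1)^2.\]
This number is $\frac23(k^2-1)m-O(k^{5/2}m^{1/2})$, with an absolute implied constant.
\item If $m=2k$, there are maximal collections with $\dcl(\C,\C')=d(\C,\C')=\frac12k(k-1)^2$.
\end{enumerate}
\end{thm}

So when $m/k$ is large, allowing all cluster mutations shortens the worst case by a factor of at most $\frac32+o(1)$. When $m=2k$ is large, the corresponding factor is at most $4(1-\log2)+o(1)$, and $4(1-\log 2)<1.23$.

In type $C$, we count a square move together with its mirror image as one \emph{symmetric move}.

\begin{thm}\label{mainC}
Any two maximal symmetric collections for $\Lm(2n)$ are joined by at most $\frac16n(n-1)(2n-1)$ symmetric moves. Some pairs require at least $\frac14(n-1)^2(n-2)$.
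\end{thm}

We also give an exact formula for the distance between any two clusters reached from the initial minors of a matrix by Dodgson condensation, in both types (Theorem \ref{dodgson}). We do not determine the leading constants of the diameters for general $k$, and we do not settle Farber's conjecture.

After recalling some background, we prove the upper bounds in Section \ref{sweeps}. In Section \ref{dilog} we use two dilogarithm functions to certify that a sequence of mutations is shortest. Sections \ref{flags}--\ref{checker} apply this criterion to three families of sequences, and Section \ref{proofs} assembles the results. The idea of bounding the number of moves by a volume is taken from \cite{STT88}.

\section{Background}

\subsection{Collections and square moves}

Sets $I,J\in\binom{[m]}k$ are \emph{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. A \emph{maximal collection} is a family of pairwise weakly separated sets which is maximal by inclusion. An \emph{interval} is a set of $k$ cyclically consecutive elements. Every maximal collection contains all $m$ intervals. We abbreviate $S\cup\{a,b\}$ to $Sab$, and put $\ell=m-k$.

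\begin{thm}[\cite{OPS15, OS17}]\label{ops}
A weakly separated collection is maximal if and only if it has $k\ell+1$ members. Suppose $a,b,c,d\notin S$ are cyclically ordered, and a maximal collection contains $Sab$, $Sbc$, $Scd$, $Sad$ and $Sac$. Then replacing $Sac$ by $Sbd$ gives a maximal collection. Any two maximal collections are joined by such replacements, without removing any set which they share.
\end{thm}

This replacement is the \emph{square move} $Sac\to Sbd$. The other four sets are its \emph{neighbors}. A maximal collection has $(k-1)(\ell-1)$ members which are not intervals, and a square move replaces one of them by another.

\subsection{Clusters}\label{clusters}

We use the following facts from \cite{Sco06, OPS15}. The Pl\"ucker coordinates $\Delta_I$ indexed by a maximal collection form a cluster for the affine cone over $\Gr(k,m)$, with the intervals frozen. Cluster variables are regular functions on the cone, and are positive at totally positive points. The variables of a cluster are algebraically independent, and any positive values for them determine a totally positive point.

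For a mutable variable $x$, let $M_{\mathrm{in}}$ and $M_{\mathrm{out}}$ be the products of the variables at the other ends of its incoming and outgoing arrows. The \emph{$y$-variable} at $x$ is $y=M_{\mathrm{in}}/M_{\mathrm{out}}$. Mutation replaces $x$ by $x'$, where $xx'=M_{\mathrm{out}}(1+y)$. We call $y$ the \emph{ratio} of this mutation, so the reverse mutation has ratio $1/y$. A square move is a mutation, with ratio
\begin{equation}\label{ratio}
y=\frac{\Delta_{Sab}\Delta_{Scd}}{\Delta_{Sad}\Delta_{Sbc}}.
\end{equation}
In particular, at most one square move removes a given member of a collection.

A mutation with ratio $y$ multiplies every other $y$-variable by a Laurent monomial in $y$ and $1+y$ \cite[Proposition 3.9]{FZ07}. So if a sequence mutates only a set $P$ of positions, its ratios depend only on the initial $y$-variables at positions in $P$.

Finally, the $y$-variables of a cluster can be given arbitrary positive values, because the exchange matrix has full rank. Indeed, mutation preserves the rank \cite[Lemma 3.2]{BFZ05}. In the standard cluster indexed by rectangles, the $i\times j$ rectangle is adjacent to the $(i+1)\times(j+1)$ rectangle, and its other neighbors have smaller perimeter than the latter. This gives a triangular submatrix of full size.

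\subsection{Symmetric collections}

Let $k=n$ and $m=2n$. Put $i'=2n+1-i$ and $\bar I=[2n]\setminus\{i'\mid i\in I\}$. A collection is \emph{symmetric} if it is closed under $I\mapsto\bar I$.

\begin{thm}[\cite{Kar19}]\label{karp}
Every symmetric weakly separated collection lies in a symmetric collection with $n^2+1$ members. Such a maximal collection has exactly $n+1$ members with $I=\bar I$, and their intersections with $[n]$ form a maximal chain of subsets.
\end{thm}

These $n+1$ sets are the \emph{spine}. The map $I\mapsto\bar I$ takes a square move which removes $a,c$ and adds $b,d$ to one which removes $b',d'$ and adds $a',c'$.

Suppose a symmetric collection has a square move at $I$. If $I=\bar I$, then by uniqueness the move is its own mirror image, and we call it a \emph{single} move. If $I\ne\bar I$, then $I\setminus\bar I$ is a nonempty union of pairs $\{i,i'\}$. Hence $\bar I$ is not a neighbor of the move, and the moves at $I$ and $\bar I$ can be made in succession. We call this a \emph{double} move. A \emph{symmetric move} is a single or double move, and $\dsym$ is the resulting distance. A single move changes one member of the spine, and a double move changes none.

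\subsection{Higher Bruhat orders}

A set $U\subseteq\binom{[m]}4$ is \emph{consistent} if, whenever the five $4$-subsets of a $5$-set are listed lexicographically, those in $U$ form an initial or a final segment. Let $\C(U)$ consist of all $I\in\binom{[m]}k$ such that, for every $Q=\{a<b<c<d\}$,
\[I\cap Q\ne\{b,d\}\ \text{ if }Q\notin U,\qquad I\cap Q\ne\{a,c\}\ \text{ if }Q\in U.\]
Consistent sets correspond to fine tilings of the three-dimensional cyclic zonotope, and $\C(U)$ is the set of vertices of the tiling at height $k$.

\begin{thm}[\cite{MS89, Zie93, Gal18, GP23}]\label{bruhat}
Let $U$ be consistent.
\begin{enumerate}
\item $\C(U)$ is a maximal collection, and every maximal collection has this form.
\item If $Q=\{a<b<c<d\}\in U$ and $U\setminus\{Q\}$ is consistent, then $\C(U\setminus\{Q\})$ either equals $\C(U)$, or is obtained from it by a square move $Sbd\to Sac$.
\item There is a linear order on $\binom{[m]}3$ in which the four triples in each $4$-set $Q$ appear in lexicographic order if $Q\notin U$, and in the reverse order if $Q\in U$.
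\end{enumerate}
\end{thm}

\section{Sweeping out one element}\label{sweeps}

The next lemma is a quantitative form of D.~Thurston's method of pushing a strand to the boundary \cite{Thu17}.

\begin{lem}\label{insert}
Let $j\in[m]$. If a maximal collection has a non-interval member which avoids $j$, then it admits a square move of the form $Sbd\to Sjc$.
\end{lem}

\begin{proof}
By cyclic symmetry, take $j=1$. Write the collection as $\C(U)$, and order the triples as in Theorem \ref{bruhat}(3). Let $V$ be the set of triples $T\subseteq[2,m]$ with $T\cup\{1\}\in U$. For $1<a<b<c<d$, the lexicographic list for $\{1,a,b,c,d\}$ is
\[1abc,\quad 1abd,\quad 1acd,\quad 1bcd,\quad abcd.\]
So consistency on this $5$-set says that, among the four triples in $abcd$, those in $V$ come first in our order. This remains true when the last element of $V$ is deleted. We may therefore delete the members of $U$ containing $1$ one at a time, keeping $U$ consistent. Each deletion which changes $\C(U)$ is a square move of the required form.

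At the end, no member of $\C(U)$ meets a set $\{1<b<c<d\}$ in $\{b,d\}$. Hence every member which avoids $1$ is an interval. Some deletion must then have changed the collection, and the first such deletion is the desired move.
\end{proof}

\begin{prop}\label{recursion}
For $k\ge2$, we have $\diam(k,m)\le 2(k-1)(\ell-1)\ell/m+\diam(k-1,m-1)$.
\end{prop}

\begin{proof}
Let $u_j(\C)$ count the non-intervals in $\C$ which avoid $j$. Then $\sum_ju_j(\C)=(k-1)(\ell-1)\ell$. So given $\C$ and $\C'$, some $j$ satisfies $u_j(\C)+u_j(\C')\le2(k-1)(\ell-1)\ell/m$. By Lemma \ref{insert}, a total of $u_j(\C)+u_j(\C')$ moves brings both collections into the set where $u_j=0$.

A collection with $u_j=0$ has $(k-1)\ell+1$ members containing $j$. Deleting $j$ from them gives a maximal collection of $(k-1)$-subsets of $[m]\setminus\{j\}$. This smaller collection determines the original one, and its square moves lift by adding $j$ to every set.
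\end{proof}

\begin{prop}\label{recursionC}
Let $\delta(n)$ be the maximum of $\dsym$ for $\Lm(2n)$. Then $\delta(n)\le(n-1)^2+\delta(n-1)$.
\end{prop}

\begin{proof}
Let $j\in\{1,2n\}$, and consider a move $Sbd\to Sjc$ in a symmetric collection. Its mirror image removes $j'$ and $c'$. Since $j$ and $j'$ are cyclically adjacent, we have $c\ne j'$, so the mirror image does not remove $j$. Thus whenever $u_j>0$, some symmetric move decreases $u_j$.

A set $I$ avoids $2n$ if and only if $\bar I$ contains $1$. Hence $u_1+u_{2n}=(n-1)^2$ for every maximal symmetric collection. Given two of them, we can therefore reach $u_j=0$ in both, for the same $j\in\{1,2n\}$, with at most $(n-1)^2$ symmetric moves in total. Then every non-interval contains $j$ and avoids $j'$, as does exactly one interval. Deleting $j$ from these $(n-1)^2+1$ sets gives a maximal symmetric collection on $[2,2n-1]$, and its symmetric moves lift.
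\end{proof}

\section{Dilogarithms and shortest sequences}\label{dilog}

The following identity is a form of the constancy condition behind dilogarithm identities for cluster algebras \cite{FG09, Nak11}. We include a proof. Let $\mathbb F$ be the function field of the cone over $\Gr(k,m)$.

\begin{lem}\label{wedge}
If $y_1,\ldots,y_N$ are the ratios along a closed walk in the exchange graph, then
\[\sum_sy_s\wedge(1+y_s)=0\quad\text{in }\textstyle\bigwedge^2\mathbb F^\times\otimes\mathbb Q.\]
\end{lem}

\begin{proof}
Mutate the quiver along the walk, keeping all arrows created between frozen vertices. Let $\omega=\sum u\wedge w$, summed over the arrows $u\to w$. The arrows at a mutable variable $x$ contribute $y\wedge x$. After mutation at $x$, the reversed arrows contribute $-y\wedge x'$, and the new arrows contribute $M_{\mathrm{in}}\wedge M_{\mathrm{out}}=y\wedge M_{\mathrm{out}}$. Cancelling $2$-cycles has no effect. So $\omega$ changes by
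\[y\wedge M_{\mathrm{out}}-y\wedge(xx')=-y\wedge(1+y).\]

At the end of the walk, only arrows between frozen vertices can have changed. Hence $\sum y_s\wedge(1+y_s)=\sum_{i<j}c_{ij}\,f_i\wedge f_j$, where the $f_i$ are the frozen variables. Apply the map $u\wedge w\mapsto d\log u\wedge d\log w$. The left side goes to zero. The $f_i$ are algebraically independent, so every $c_{ij}$ is zero.
\end{proof}

We use two functions, for which see \cite{Zag07}. The \emph{Bloch--Wigner dilogarithm} $D$ is a continuous real function on $\mathbb{CP}^1$ which vanishes on $\mathbb R$, and satisfies
\[dD(z)=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z\]
away from $0,1,\infty$. The number $|D(z)|$ is the volume of the ideal hyperbolic tetrahedron with cross-ratio $z$. It attains its maximum $v>0$ at $z=e^{\pm\pi i/3}$. The \emph{Rogers dilogarithm}, normalized as
\[R(y)=\frac3{\pi^2}\int_0^y\bigl(\log(1+t)\,d\log t-\log t\,d\log(1+t)\bigr),\]
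increases from $0$ to $1$ as $y$ runs from $0$ to $\infty$.

\begin{prop}\label{criterion}
Let $y_1,\ldots,y_N$ be the ratios of a sequence of square moves from $\C$ to $\C'$. Then $\dcl(\C,\C')=d(\C,\C')=N$ if either of the following holds.
\begin{enumerate}
\item[(a)] At some complex point of $\Gr(k,m)$, the Pl\"ucker coordinates involved in the moves are nonzero, and every $y_s$ equals $e^{2\pi i/3}$.
\item[(b)] Along one sequence of totally positive points every $y_s$ tends to $\infty$, and along another every $y_s$ tends to $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tilde y_1,\ldots,\tilde y_M$ be the ratios of any sequence of mutations from $\C$ to $\C'$. Since $y^{-1}\wedge(1+y^{-1})=-y\wedge(1+y)$, Lemma \ref{wedge} gives
\begin{equation}\label{two}
\sum_sy_s\wedge(1+y_s)=\sum_s\tilde y_s\wedge(1+\tilde y_s).
\end{equation}

Apply the map $u\wedge w\mapsto\log|u|\,d\arg w-\log|w|\,d\arg u$ to \eqref{two}. We find that $\sum D(-y_s)-\sum D(-\tilde y_s)$ is locally constant on the set where no cluster variable in either sequence vanishes. This set is connected and dense in the complex Grassmannian. It contains the totally positive points, so the constant is zero. Hence $|\sum D(-y_s)|\le Mv$ on this set. In case (a), we approach the given point and obtain $Nv\le Mv$.

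Next, apply $u\wedge w\mapsto\log w\,d\log u-\log u\,d\log w$ to \eqref{two}. We find that $\sum R(y_s)-\sum R(\tilde y_s)$ is constant on the connected set $\Gr_{>0}(k,m)$. So the values of $\sum R(y_s)$ lie in an interval of length $M$. In case (b), they come arbitrarily close to both $0$ and $N$, and again $N\le M$.
\end{proof}

\section{Flags and hyperbolic volume}\label{flags}

In this section we turn triangulations into weakly separated collections. The sets are the coordinates of Fock and Goncharov on configurations of flags, and Lemma \ref{flip} is their decomposition of a flip \cite{FG06}. The evaluation on osculating flags in Lemma \ref{veronese} is also familiar in that setting \cite{DGG16}. What matters here is that $k$ elements of $[m]$ can carry \emph{two} flags, and that every step is a square move.

Let $r=\lfloor m/k\rfloor$, and divide $[rk]$ into $r$ consecutive blocks of size $k$. The two ends of block $i$ are labeled $2i-1$ and $2i$. For $j\in[k]$, put
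\[e_{2i-1}(j)=(i-1)k+j,\qquad e_{2i}(j)=ik+1-j.\]
For $\alpha\in\mathbb Z_{\ge0}^{2r}$ with $|\alpha|=\sum\alpha_u\le k$, the set
\[F(\alpha)=\{e_u(j)\mid u\in[2r],\ j\le\alpha_u\}\]
has $|\alpha|$ elements. Let $T$ be a triangulation of a convex polygon whose vertices are some elements of $[2r]$, in order. Let $\mathcal F(T)$ consist of all $F(\alpha)$ with $|\alpha|=k$ and $\alpha$ supported on a triangle of $T$.

\begin{lem}\label{flagsep}
The collection $\mathcal F(T)$ is weakly separated.
\end{lem}

\begin{proof}
Take two members $F(\alpha)$ and $F(\beta)$. Each element of $F(\alpha)\setminus F(\beta)$ equals $e_u(j)$ with $j\le\alpha_u$ for a unique $u$, which we call its label. This label satisfies $\alpha_u>\beta_u$. Label the elements of $F(\beta)\setminus F(\alpha)$ in the same way, so that their labels satisfy $\beta_u>\alpha_u$.

The labels increase weakly along the symmetric difference. To see this, suppose $x<x^*$ lie in block $i$, and $x^*$ has label $2i-1$. Then $x$ belongs to the same initial segment of the block as $x^*$, so $x$ also has label $2i-1$.

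If the two sets were not weakly separated, we would get labels $u_1<u_2<u_3<u_4$ lying alternately in the supports of $\alpha$ and $\beta$. Then $u_1u_3$ and $u_2u_4$ would be crossing edges of $T$.
\end{proof}

\begin{lem}\label{flip}
Let $T'$ be obtained from $T$ by flipping the diagonal $u_1u_3$ to $u_2u_4$, where $u_1,\ldots,u_4$ are cyclically ordered. Then $\binom{k+1}3$ square moves take any maximal collection containing $\mathcal F(T)$ to one containing $\mathcal F(T')$.
\end{lem}

\begin{proof}
Consider vectors supported on $u_1,\ldots,u_4$, with coordinates numbered $1,\ldots,4$ and unit vectors $\epsilon_1,\ldots,\epsilon_4$. There are $\binom{k+1}3$ such vectors $\beta\ge0$ with $|\beta|=k-2$. For each of them, at time $\beta_2+\beta_4$, make the replacement
\begin{equation}\label{octa}
F(\beta+\epsilon_1+\epsilon_3)\to F(\beta+\epsilon_2+\epsilon_4).
\end{equation}
This has the form $Sac\to Sbd$, where $S=F(\beta)$ and $a,b,c,d$ are the elements $e_{u_i}(\beta_i+1)$.

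A set $F(\alpha)$ is present at the start if $\alpha_2\alpha_4=0$, and is otherwise created at time $\alpha_2+\alpha_4-2$. It is never removed if $\alpha_1\alpha_3=0$, and is otherwise removed at time $\alpha_2+\alpha_4$. Here we use that $F(\alpha)$ determines $\alpha$ unless it is a whole block, and whole blocks are not removed because $u_1$ and $u_3$ are not consecutive. The neighbors of \eqref{octa} have $\alpha_2+\alpha_4=\beta_2+\beta_4+1$, so they are present when needed. Thus every replacement is a square move, and all of $\mathcal F(T')$ is present at the end.
\end{proof}

\begin{lem}\label{veronese}
Let $z_1,\ldots,z_{2r}$ be distinct complex numbers. There is a point of $\Gr(k,m)$ at which every $\Delta_{F(\alpha)}$ is nonzero, and every move \eqref{octa} has ratio
\begin{equation}\label{cross}
\frac{(z_{u_2}-z_{u_1})(z_{u_4}-z_{u_3})}{(z_{u_4}-z_{u_1})(z_{u_3}-z_{u_2})}.
\end{equation}
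\end{lem}

\begin{proof}
Identify $\mathbb C^k$ with the polynomials in $t$ of degree less than $k$. Take the $j$th column of block $i$ to be $(t-z_{2i-1})^{k-j}(t-z_{2i})^{j-1}$, and choose the last $m-rk$ columns arbitrarily. Then the columns $e_u(1),\ldots,e_u(h)$ span the same space as $(t-z_u)^{k-1},\ldots,(t-z_u)^{k-h}$. The confluent Vandermonde determinant gives
\[\Delta_{F(\alpha)}=\prod_u\kappa_u(\alpha_u)\prod_{u<w}(z_w-z_u)^{\alpha_u\alpha_w},\]
where each $\kappa_u(h)$ is a nonzero number depending only on $u$, $h$ and the chosen points. Substitute this into \eqref{ratio}. The factors $\kappa_u$ cancel, and the remaining factors give \eqref{cross}.
\end{proof}

\begin{lem}\label{snake}
Suppose $L^2+1\le2r$. There are distinct $z_1,\ldots,z_{2r}$ and a sequence of $2(L-1)^2$ flips of the polygon $[L^2+1]$, for each of which \eqref{cross} equals $e^{2\pi i/3}$.
\end{lem}

\begin{proof}
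Since \eqref{cross} is invariant under M\"obius transformations, we may work with $z_1=\infty$. Let $z_2,\ldots,z_{L^2+1}$ run through the points $g+he^{\pi i/3}$ with $g,h\in[L]$, one row at a time. Row $h$ is read from left to right if $h$ is odd, and from right to left if $h$ is even. Choose the other $z_u$ arbitrarily. Let $T_0$ be the triangulation in which every diagonal contains the vertex $1$.

The strip between rows $h$ and $h+1$ consists of $2(L-1)$ equilateral triangles. List them starting from the end at which the two rows are joined. Each triangle has vertices $b<c<d$, where $bc$ and $cd$ are each either an edge of the polygon or the edge shared with the previous triangle. Starting from $T_0$, we can therefore flip $1c$ to $bd$ for each triangle in turn. For this flip, \eqref{cross} equals $(z_d-z_c)/(z_c-z_b)$. This is $e^{2\pi i/3}$ if $h$ is odd, because $z_b,z_c,z_d$ then run counterclockwise. It is $e^{-2\pi i/3}$ if $h$ is even.

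Strips with $h$ of the same parity use disjoint rows, so their flips do not interfere. Let $T_{\mathrm{odd}}$ and $T_{\mathrm{even}}$ be the triangulations obtained from $T_0$ by treating all strips of the given parity. Go from $T_{\mathrm{even}}$ back to $T_0$, and then to $T_{\mathrm{odd}}$. Reversing a flip inverts \eqref{cross}, so this sequence has the required property.
\end{proof}

\section{Contiguous minors}\label{minors}

Identify the minors of a $k\times\ell$ matrix with Pl\"ucker coordinates in the usual way. The minor with rows $A$ and columns $B$ corresponds to the set
\[\bigl([k]\setminus\{k+1-a\mid a\in A\}\bigr)\cup\{k+b\mid b\in B\}.\]
Totally positive matrices then give totally positive points. Let $T(i,j,s)$ be the minor with rows $[i,i+s-1]$ and columns $[j,j+s-1]$. The empty minor and the minors with $i=1$ or $j=1$ form the standard maximal collection, indexed by rectangles.

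Let $\mathcal P$ be the set of triples $(i,j,s)$ of positive integers with $i+s\le k$ and $j+s\le\ell$. To each we attach the step $T(i,j,s)\to T(i+1,j+1,s)$ of Dodgson condensation. It has the form of a square move, with ratio
\begin{equation}\label{dratio}
\frac{T(i+1,j+1,s-1)\,T(i,j,s+1)}{T(i+1,j,s)\,T(i,j+1,s)}=\frac{T(i,j,s)\,T(i+1,j+1,s)}{T(i+1,j,s)\,T(i,j+1,s)}-1.
\end{equation}
Partially order $\mathcal P$ by letting $(i,j,s)$ cover those of
\[(i,j,s-1),\quad(i-1,j-1,s+1),\quad(i,j-1,s),\quad(i-1,j,s)\]
which lie in $\mathcal P$. These are the steps which create the neighbors of $(i,j,s)$. The steps which remove its neighbors all cover $(i,j,s)$. If $i,j>1$, then the step $(i-1,j-1,s)$, which creates $T(i,j,s)$, lies below $(i,j,s)$. So the steps in an order ideal $J$ can be applied to the standard collection as square moves, in any order compatible with $\mathcal P$. Call the result $\C_J$.

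When $k=\ell$, the map $I\mapsto\bar I$ transposes minors. Hence $\C_J$ is symmetric whenever $J$ is invariant under $(i,j,s)\mapsto(j,i,s)$.

\begin{thm}\label{dodgson}
For any order ideals $J$ and $J'$ of $\mathcal P$, we have
\[\dcl(\C_J,\C_{J'})=d(\C_J,\C_{J'})=|J\triangle J'|.\]
If $k=\ell$ and both ideals are invariant under transposition, then $\dsym(\C_J,\C_{J'})$ is the number of orbits of transposition on $J\triangle J'$.
\end{thm}

\begin{proof}
Let $K=J\cap J'$. Undo the steps in $J\setminus K$, and then make the steps in $J'\setminus K$. We check condition (b) of Proposition \ref{criterion} for this sequence.

For $q>1$, the matrix $M_q=(q^{ij})$ is totally positive. Its minor $T(i,j,s)$ is $q^{sij+(i+j)\binom s2}$ times a factor depending only on $s$ and $q$. So the ratio \eqref{dratio} equals $q^s-1$ at $M_q$.

The position in the cluster which a step mutates is given by $(i-j,s)$, and the steps at one position form a chain in $\mathcal P$. Hence $J\setminus K$ and $J'\setminus K$ use disjoint sets of positions, say $P$ and $P'$. Given $q,\tilde q>1$, choose a totally positive point at which the $y$-variables of $\C_K$ agree with those of $M_q$ on $P$, and with those of $M_{\tilde q}$ on $P'$. By Section \ref{clusters}, the ratios along our sequence have the form $(q^s-1)^{-1}$ in the first part, and $\tilde q^{\,s}-1$ in the second. They all tend to $\infty$ as $(q,\tilde q)\to(1,\infty)$, and to $0$ as $(q,\tilde q)\to(\infty,1)$. This proves the first claim.

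For the second, let $f$ be the number of steps in $J\triangle J'$ with $i=j$. The number of orbits is $\frac12(|J\triangle J'|+f)$, and making the steps one orbit at a time gives a symmetric sequence of this length.

The spine of a symmetric collection is a chain of principal minors, so it orders the rows. The step $(i,i,s)$ reverses the order of rows $i$ and $i+s$. Different steps reverse different pairs, so the orders for $\C_J$ and $\C_{J'}$ disagree on exactly $f$ pairs. Every single move reverses one pair. So any symmetric sequence from $\C_J$ to $\C_{J'}$, with $N_1$ single moves and $N_2$ double moves, has $N_1\ge f$. By the first claim, $N_1+2N_2\ge|J\triangle J'|$. Adding these inequalities completes the proof.
\end{proof}

For example, passing from the initial minors of a matrix to its final minors takes exactly $\sum_{s=1}^{k-1}(k-s)(\ell-s)$ cluster mutations when $k\le\ell$. For a symmetric $n\times n$ matrix it takes exactly $\binom{n+1}3$ symmetric moves.

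\section{Checkerboard collections}\label{checker}

Let $k=n$ and $m=2n$, and read elements modulo $2n$. For $0\le p,q\le n$ and $t=2a+p+q$, put
\[X(p,q,t)=[a,a+p-1]\cup[a+p+q,a+n+q-1].\]
This is an interval if $p$ or $q$ lies in $\{0,n\}$. Otherwise, $X(p,q,t)\to X(p,q,t+2)$ has the form $Sac\to Sbd$, where
\begin{equation}\label{abcd}
b=a+p,\qquad c=a+p+q,\qquad d=a+n+q.
\end{equation}
Its neighbors are $X(p\pm1,q,t+1)$ and $X(p,q\pm1,t+1)$.

A \emph{height function} is a map $\tau:[n-1]^2\to\mathbb Z$ with $\tau(p,q)\equiv p+q\pmod 2$, whose values at adjacent points differ by $1$. Attach to $\tau$ the intervals and the sets $X(p,q,\tau(p,q))$. For $\tau=p+q+2$, this is the standard collection. Any two height functions are connected by raising local minima and lowering local maxima by $2$, and each such change is a square move. So every height function gives a maximal collection.

Let $\mathcal H_t$ be the collection whose height function takes values in $\{t,t+1\}$. These correspond to Scott's quadrilateral arrangements \cite{Sco06}.

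\begin{prop}\label{quarter}
We have $\dcl(\mathcal H_t,\mathcal H_{t+n})=d(\mathcal H_t,\mathcal H_{t+n})=\frac12n(n-1)^2$.
\end{prop}

\begin{proof}
For $s=t,\ldots,t+n-1$, pass from $\mathcal H_s$ to $\mathcal H_{s+1}$ by raising every point of height $s$. If $n$ is even, each point is raised $n/2$ times. If $n$ is odd, half of the points are raised in each round. So there are $\frac12n(n-1)^2$ moves.

Place $j$ on the unit circle at angle $\theta_j=\pi(4j-2t+1)/(4n)$. None of these points lies on a coordinate axis. A move in round $s$ has $a+c=s$ and $b+d=s+n$, by \eqref{abcd}. Hence
\[0<\frac{\theta_a+\theta_c}2<\frac\pi2,\qquad\frac{\theta_b+\theta_d}2=\frac{\theta_a+\theta_c}2+\frac\pi2.\]
These two angles give the normals to the chords $ac$ and $bd$. Seen from the point where the chords cross, $a,b,c,d$ therefore lie to the southeast, northeast, northwest and southwest, respectively.

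For $\lambda>1$, each of the assignments
\[x_j=\sgn(\cos\theta_j)\,\lambda^{\sin\theta_j},\qquad x_j=-\sgn(\sin\theta_j)\,\lambda^{\cos\theta_j}\]
gives $2n$ cyclically ordered points of $\mathbb{RP}^1$. A real M\"obius transformation makes them increasing, and their Vandermonde matrix is then a totally positive point. At this point the move has ratio
\[\frac{|x_b-x_a|\,|x_d-x_c|}{|x_d-x_a|\,|x_c-x_b|}.\]
Let $\lambda\to\infty$. In the first assignment $|x_b|$ and $|x_c|$ dominate $|x_a|$ and $|x_d|$, so the ratio tends to $\infty$. In the second, $|x_a|$ and $|x_b|$ dominate $|x_c|$ and $|x_d|$, so it tends to $0$. Now apply Proposition \ref{criterion}(b).
\end{proof}

\begin{lem}\label{nearsym}
For $s=2$ and for $s=n+2$, there is a maximal symmetric collection within $\frac12(n-1)^2$ square moves of $\mathcal H_s$.
\end{lem}

\begin{proof}
The definition gives
\[\overline{X(p,q,t)}=X(q,p,4-t),\qquad X(p,q,t)=X(n-p,n-q,t+2n).\]
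So for both values of $s$, the members of $\mathcal H_s$ of height $s$ form a symmetric collection. Extend it to a maximal symmetric collection $\C$, using Theorem \ref{karp}.

By Theorem \ref{ops}, we can reach $\C$ from $\mathcal H_s$ without removing any set of height $s$. Every other point is a local extremum, and its only square move switches its height between $s+1$ and $s-1$. These switches are independent of one another. There are at most $\frac12(n-1)^2$ such points, and the lemma follows.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Iterating Proposition \ref{recursion}, with $\diam(1,\ell+1)=0$, gives the first inequality in (1). The summand is less than $j-1$, so $\diam(k,m)<k(k-1)m$. When $\ell=k$, we use instead
\[\sum_{j=2}^k\frac{j-1}{j+k}\le\int_0^k\frac{t\,dt}{t+k}=(1-\log2)k.\]

For (2), take the flips in Lemma \ref{snake}. By Lemma \ref{flagsep}, the sets attached to the first triangulation lie in a maximal collection. Lemma \ref{flip} then gives a sequence of $2(L-1)^2\binom{k+1}3$ square moves. At the point given by Lemma \ref{veronese}, all of their ratios equal $e^{2\pi i/3}$. So Proposition \ref{criterion}(a) applies. The estimate follows from $(L-1)^2=2m/k-O(\sqrt{m/k})$.

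Part (3) is Proposition \ref{quarter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Since $\delta(1)=0$, Proposition \ref{recursionC} gives $\delta(n)\le\sum_{j<n}j^2=\frac16n(n-1)(2n-1)$. For the lower bound, let $\C$ and $\C'$ be the two symmetric collections from Lemma \ref{nearsym}. By Proposition \ref{quarter},
\[d(\C,\C')\ge\tfrac12n(n-1)^2-(n-1)^2=\tfrac12(n-1)^2(n-2).\]
A symmetric move consists of at most two square moves, so $\dsym(\C,\C')$ is at least half of this.
\end{proof}

\begin{rmk}
For $k=2$, Theorem \ref{main}(1) is the bound $2m-10+12/m$ of \cite{STT88}, and the constants $k(k-1)$ and $\frac23(k^2-1)$ agree. For larger $k$ their ratio is $3k/(2k+2)$, and our methods leave this gap open. The true constant in Theorem \ref{mainC}, between $\frac14$ and $\frac13$, also remains to be found.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BW20} A. Balitskiy and J. Wellman, \emph{Flip cycles in plabic graphs}, arXiv:1902.01530. The lower bound is in Section 6 of the earlier version cited in \cite{GPW19}.

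\bibitem{BFZ05} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem{DGG16} T. Dimofte, M. Gabella and A. Goncharov, \emph{K-decompositions and 3d gauge theories}, J. High Energy Phys. (2016).

\bibitem{FG18} M. Farber and P. Galashin, \emph{Weak separation, pure domains and cluster distance}, arXiv:1612.05387.

\bibitem{FP16} M. Farber and A. Postnikov, \emph{Arrangements of equal minors in the positive Grassmannian}, arXiv:1502.01434.

\bibitem{FG06} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem{FG09} V. Fock and A. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{FZ07} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).

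\bibitem{Gal18} P. Galashin, \emph{Plabic graphs and zonotopal tilings}, Proc. Lond. Math. Soc. 117 (2018).

\bibitem{GP23} P. Galashin and A. Postnikov, \emph{Purity and separation for oriented matroids}, Mem. Amer. Math. Soc. 289 (2023).

\bibitem{GPW19} P. Galashin, A. Postnikov and L. Williams, \emph{Higher secondary polytopes and regular plabic graphs}, arXiv:1909.05435.

\bibitem{Kar19} R. Karpman, \emph{The Purity Conjecture in type $C$}, arXiv preprint, 2019.

\bibitem{LZ98} B. Leclerc and A. Zelevinsky, \emph{Quasicommuting families of quantum Pl\"ucker coordinates}, Amer. Math. Soc. Transl. Ser. 2, 181 (1998).

\bibitem{MS89} Yu. Manin and V. Schechtman, \emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. 17 (1989).

\bibitem{Nak11} T. Nakanishi, \emph{Periodicities in cluster algebras and dilogarithm identities}, in Representations of Algebras and Related Topics, Eur. Math. Soc., 2011.

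\bibitem{OPS15} S. Oh, A. Postnikov and D. Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015).

\bibitem{OS17} S. Oh and D. Speyer, \emph{Links in the complex of weakly separated collections}, arXiv:1405.5191.

\bibitem{Pou14} L. Pournin, \emph{The diameter of associahedra}, Adv. Math. 259 (2014).

\bibitem{Sco06} J. Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. 92 (2006).

\bibitem{STT88} D. Sleator, R. Tarjan and W. Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. 1 (1988).

\bibitem{Thu17} D. Thurston, \emph{From dominoes to hexagons}, Proc. Centre Math. Appl. Austral. Nat. Univ. 46 (2017).

\bibitem{Zag07} D. Zagier, \emph{The dilogarithm function}, in Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007.

\bibitem{Zie93} G. Ziegler, \emph{Higher Bruhat orders and cyclic hyperplane arrangements}, Topology 32 (1993).

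\end{thebibliography}
\end{document}
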